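\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Stability and soliton dynamics for the Schr\"odinger-Newton system]
{A short proof of modulational stability and soliton dynamics
for the Schr\"odinger-Newton system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the modulational stability estimate of d'Avenia and
Squassina for the Schr\"odinger-Newton ground state, without appealing to its
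nondegeneracy. The soliton dynamics then follows from one application of Gronwall's lemma.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
The Schr\"odinger-Newton system couples a wave function to the gravitational potential
of its own density. In semiclassical units, and in an external potential $V$, it reduces to
\begin{equation}
\label{eq:SN}
i\eps\partial_t u^\eps=-\frac{\eps^2}{2}\Delta u^\eps+V(x)u^\eps
-\frac{1}{\eps^2}\Big(\frac{1}{|x|}*|u^\eps|^2\Big)u^\eps
\quad\text{in }[0,\infty)\times\R^3 .
\end{equation}
The same equation appears in the work of Pekar on the polaron, of Choquard on plasmas and
of Penrose on state reduction. Its solitons are modelled on the positive radial solution
$r\in H^1(\R^3)$ of
\begin{equation}
\label{eq:r}
-\frac12\Delta r+r-\Big(\frac{1}{|x|}*r^2\Big)r=0,
\end{equation}
which exists and is unique \cite{Lieb,Lenz}. For local nonlinearities, Weinstein
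\cite{W1,W2} showed that the excess of energy controls the squared distance from the orbit
of the ground state. Bronski and Jerrard \cite{BJ} and Keraani \cite{Ker} deduced that
solitons obey Newton's law as $\eps\to0$. Another approach to this limit is found in
\cite{FTY,FGJS}. D'Avenia and Squassina \cite{DS} carried the first approach over to
\eqref{eq:SN}. To state their main estimate, set
\[
\E(\phi)=\frac12\int|\nabla\phi|^2-\frac12\iint\frac{|\phi(x)|^2|\phi(y)|^2}{|x-y|},
\qquad
d(\phi)=\inf_{z\in\R^3,\ \theta\in\R}\|\phi-e^{i\theta}r(\cdot-z)\|,
\]
where $\|\cdot\|$ is the norm of $H^1$. The following is \cite[Theorem 1.1]{DS}, with the
remainder $o(d(\phi)^2)$ written out.

\begin{theorem}
\label{thm:stab}
There are $\kappa,C_0>0$ such that
\[
\E(\phi)-\E(r)\ge\kappa\,d(\phi)^2-C_0\,d(\phi)^3
\]
whenever $\phi\in H^1(\R^3,\C)$, $\|\phi\|_2=\|r\|_2$ and $d(\phi)\le\|r\|$.
\end{theorem}

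\noindent
The proof in \cite{DS}, like that of the global version in \cite{FRS}, starts from the
nondegeneracy of $r$, due to Lenzmann \cite{Lenz} and to Wei and Winter \cite{WW}. This is
where the difficulty lies. Lenzmann's proof combines a growth estimate for radial solutions
of the linearized equation with an expansion in spherical harmonics and a Perron-Frobenius
theorem in each sector. Recently, Fan, Li and Zhang \cite{FLZ} and Xia, Zhang and Zhang
\cite{XZZ} found proofs of nondegeneracy that cover far more general Choquard equations
(see also \cite{Ma,GY}, which contain stability estimates). They keep the spherical
harmonics, and in the radial sector they construct an eigenfunction with a monotonicity
property and test it against the generator of the scaling.

In Section~\ref{sec:stab} we prove Theorem~\ref{thm:stab} directly from \eqref{eq:r}. We use
neither the nondegeneracy, the minimality, the uniqueness nor the exponential decay of $r$,
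and we need no spherical harmonics, Perron-Frobenius theory or Lagrange multipliers. By
symmetry, it is enough to check the sign of the Hessian on imaginary functions, on odd
functions and on radial functions. In each case we complete a square, guided respectively
by the change of phase, a translation and the dilation.

The first of these squares is the usual ground state substitution. The second rests on the
positivity of the reflected kernel, familiar from the method of moving planes. Reflections
have replaced spherical harmonics before, for instance in the work of Fall and Weth
\cite{FW} on fractional equations. The third is the classical Picone identity for fourth
order operators (see \cite{Jar}), applied to the variation of the enclosed mass, a variable
customary in the theory of stellar pulsations. The point which seems to be new is that the
dilation gives an explicit supersolution for this fourth order problem
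(Lemma~\ref{lem:super}). It settles the radial case with one integration by parts, and with
the explicit constant $1/4$.

Theorem~\ref{thm:stab} is applied in \cite{DS} to the solution of \eqref{eq:SN} with datum
\begin{equation}
\label{eq:datum}
u^\eps(0,x)=r\Big(\frac{x-x_0}{\eps}\Big)e^{\frac{i}{\eps}x\cdot v_0},
\end{equation}
which is compared with the classical trajectory
\begin{equation}
\label{eq:newton}
\dot x(t)=v(t),\qquad \dot v(t)=-\nabla V(x(t)),\qquad x(0)=x_0,\quad v(0)=v_0,
\end{equation}
in the norm $\|f\|_{\mathcal H_\eps}^2=\eps^{-1}\|\nabla f\|_2^2+\eps^{-3}\|f\|_2^2$.
This application also has a short proof.

\begin{theorem}
\label{thm:dyn}
Let $V\in C^3(\R^3)$ be bounded from below, with $D^2V$ bounded, and let $T>0$. There is
$C>0$ such that, for all small $\eps$ and suitable phases $\theta^\eps(t)\in\R$,
\[
\Big\|u^\eps(t,x)-e^{i\theta^\eps(t)}\,r\Big(\frac{x-x(t)}{\eps}\Big)
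e^{\frac{i}{\eps}x\cdot v(t)}\Big\|_{\mathcal H_\eps}\le C\eps,
\qquad 0\le t\le T.
\]
\end{theorem}

\noindent
This is \cite[Theorem 1.2]{DS}, with two comments. First, the condition imposed there on
$D^2V$ has to be read as including its boundedness, which is used in
\cite[Lemma 3.1]{DS}. It then implies our assumption. Second, the phase appears in the proof
given in \cite{DS} but is missing from the statement, and it cannot be omitted: for $V=0$ and
$x_0=v_0=0$ the solution is $e^{it/\eps}r(x/\eps)$.

Theorem~\ref{thm:dyn} is proved in Section~\ref{sec:dyn}. We use the moving frame of
\cite{BJ,Ker,DS} and the splitting of the energy into the contributions of modulus and phase,
as in \cite{BGM}. The latter shows that the excess of energy controls the growth of the
variance. Gronwall's lemma can therefore be applied \emph{before} Theorem~\ref{thm:stab},
on the whole of $[0,T]$ at once. This removes the estimates in dual norms and the iteration
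over short time intervals used in \cite{BJ,Ker,DS}.

\subsection*{Notations}
\begin{enumerate}
\item $H^1(\R^3)$ consists of real functions. We view $H^1(\R^3,\C)$ as a real Hilbert
space, with $(f,g)=\re\int f\bar g$, $(f,g)_{H^1}=(f,g)+\frac12(\nabla f,\nabla g)$ and
$\|f\|^2=(f,f)_{H^1}$.
\item For real $f,g$ we put $D(f,g)=\iint|x-y|^{-1}f(x)g(y)$ and $D(f)=D(f,f)$. The
Hardy-Littlewood-Sobolev inequality \cite[Theorem 4.3]{LL} reads
$|D(f,g)|\le C\|f\|_{6/5}\|g\|_{6/5}$.
\item Radial functions are written as functions of $s=|x|$, and a prime stands for $d/ds$.
\item $m=\|r\|_2^2$, and $C$ is a positive constant, not always the same.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:stab}}
\label{sec:stab}

\subsection{Preliminary tools}

\subsubsection{The limit problem}
Put
\[
U=|x|^{-1}*r^2,\qquad n(s)=4\pi s^2r(s)^2,\qquad M(s)=\int_0^s n .
\]
The potential $U$ is bounded by Hardy's inequality. Hence $r\in H^2(\R^3)$, and $r$ and $U$
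are smooth by elliptic regularity. Newton's theorem \cite[Theorem 9.7]{LL} and \eqref{eq:r} give
\begin{equation}
\label{eq:ode}
0<U\le\frac ms,\qquad U'=-\frac{M}{s^2},\qquad (s^2r')'=-2s^2(U-1)r .
\end{equation}
On $(0,\infty)$ we introduce a formally symmetric operator $A$ and two functions $G,P$ by
\[
AF=-\Big(\frac{F'}{n}\Big)',\qquad G=sn,\qquad P=n\,AG .
\]
Note that $G=sM'$ is the variation of the enclosed mass $M$ under dilations.

\begin{lemma}
\label{lem:super}
On $(0,\infty)$ we have $r'<0$, $P>0$ and $AP\ge\dfrac{16}{3}\,\dfrac{G}{s^2}$.
\end{lemma}

\begin{proof}
Starting from $G'/n=3+2sr'/r$, we differentiate three times and use \eqref{eq:ode}:
\begin{equation}
\label{eq:P}
P=8\pi s^2\big(sr'^2+rr'+2s(U-1)r^2\big),\qquad
\frac{P'}{n}=8(U-1)-\frac{4M}{s},\qquad
AP=\frac{4(G+M)}{s^2}.
\end{equation}
Let $f$ be either $-s^2r'$ or $P$. By \eqref{eq:ode} and \eqref{eq:P}, $f(0)=0$ and $f'$ is the
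product of a positive function and a strictly decreasing one. If $f(s_0)\le0$ for some
$s_0>0$, it follows that $f'<0$ on $[s_0,\infty)$, so that $f\le-c<0$ near infinity. For
$f=-s^2r'$ this would make $r$ eventually increasing, against $r\in L^2$. For $f=P$ it is
also impossible, because $|P|/s\le Cs^2(r'^2+r^2)$ is integrable on $(1,\infty)$. Hence $r'<0$
and $P>0$. Since $r$ decreases, $M\ge\frac{4\pi}{3}s^3r^2=G/3$, and the bound on $AP$
follows from \eqref{eq:P}.
\end{proof}

\subsubsection{The linearized problem}
For $w\in H^1(\R^3,\C)$ consider the continuous quadratic forms
\[
Q_-(w)=\|w\|^2-\int U|w|^2,\qquad Q(w)=Q_-(w)-2D(r\re w).
\]
The first is the form of $L_-=-\frac12\Delta+1-U$, and \eqref{eq:r} says that $L_-r=0$.
If $g$ is smooth and positive on an open set $\Omega$ and $u\in C_c^\infty(\Omega)$ is real,
an integration by parts gives
\begin{equation}
\label{eq:gs}
Q_-(u)=\frac12\int_\Omega g^2\Big|\nabla\frac ug\Big|^2+\int_\Omega\frac{L_-g}{g}\,u^2 .
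\end{equation}

\subsection{Preliminary results}
We first determine the sign of $Q$ on three classes of functions.

\begin{lemma}
\label{lem:three}
Let $u\in H^1(\R^3)$.
\begin{enumerate}
\item[(i)] $Q(iu)=Q_-(u)>0$, unless $u$ is a multiple of $r$.
\item[(ii)] If $u$ is odd under the reflection in a plane $\{x\cdot e=0\}$, then $Q(u)>0$,
unless $u$ is a multiple of $e\cdot\nabla r$.
\item[(iii)] If $u$ is radial and $(u,r)=0$, then $Q(u)\ge\frac14Q_-(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $g=r$ in \eqref{eq:gs}. By density and Fatou's lemma,
$Q_-(u)\ge\frac12\int r^2|\nabla(u/r)|^2$ for all $u\in H^1(\R^3)$.

\smallskip
(ii) Let $\Omega=\{x\cdot e>0\}$ and let $y^*$ be the mirror image of $y$. The kernel
$K(x,y)=|x-y|^{-1}-|x-y^*|^{-1}$ is symmetric and positive on $\Omega\times\Omega$. The odd
function $g=-e\cdot\nabla r$ is positive on $\Omega$, and differentiating \eqref{eq:r} we find
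\[
L_-g(x)=2r(x)\int_\Omega K(x,y)r(y)g(y)\,dy .
\]
Suppose that $u|_\Omega\in C_c^\infty(\Omega)$. Since
$2u(x)u(y)\le u(x)^2\frac{g(y)}{g(x)}+u(y)^2\frac{g(x)}{g(y)}$, we have
\[
D(ru)=2\iint_{\Omega\times\Omega}K(x,y)\,r(x)r(y)\,u(x)u(y)\le\int_\Omega\frac{L_-g}{g}\,u^2 .
\]
The two half-spaces contribute equally to $Q_-(u)$, so \eqref{eq:gs} yields
$Q(u)\ge\int_\Omega g^2|\nabla(u/g)|^2$. Every odd $u\in H^1(\R^3)$ restricts to an element of
$H^1_0(\Omega)$, so this inequality extends to it by density and Fatou's lemma.

\smallskip
(iii) The radial functions in $C_c^\infty(\R^3\setminus\{0\})$ are dense among the radial
functions in $H^1(\R^3)$, and this remains true under the continuous linear constraint $(u,r)=0$.
We may thus assume that $u\in C_c^\infty(\R^3\setminus\{0\})$. Then
\[
F(s)=\int_{|x|<s}ru
\]
belongs to $C_c^\infty(0,\infty)$ and $AF=-(u/r)'$. By Newton's theorem the potential
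$h=|x|^{-1}*(ru)$ satisfies $h'=-F/s^2$. Using also \eqref{eq:gs} with $g=r$, we obtain
\[
2Q_-(u)=\int_0^\infty n\,(AF)^2,\qquad D(ru)=\int_0^\infty F'h=\int_0^\infty\frac{F^2}{s^2}.
\]
Set $\xi=F/G$. The product rule gives $A(F^2/G)=2\xi AF-\xi^2AG-2s\xi'^2$. Multiplying by
$P=nAG$, we arrive at Picone's identity
\[
n\,(AF)^2=P\,A\Big(\frac{F^2}{G}\Big)+n\,(AF-\xi AG)^2+2sP\,\xi'^2 .
\]
Therefore, by Lemma~\ref{lem:super},
\[
2Q_-(u)\ge\int_0^\infty P\,A\Big(\frac{F^2}{G}\Big)=\int_0^\infty\frac{AP}{G}\,F^2
\ge\frac{16}{3}\,D(ru),
\]
that is, $2D(ru)\le\frac34Q_-(u)$.
\end{proof}

\noindent
These three classes suffice to prove coercivity on the space
\[
X=\big\{w\in H^1(\R^3,\C)\;\big|\;(w,r)=(w,ir)_{H^1}=(w,\partial_{x_j}r)_{H^1}=0,\ j=1,2,3\big\}.
\]

\begin{proposition}
\label{prop:coer}
There is $\kappa>0$ such that $Q(w)\ge\kappa\|w\|^2$ for all $w\in X$.
\end{proposition}

\begin{proof}
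Since $U$ is bounded and vanishes at infinity, and $r\in L^3$, Rellich's theorem shows that
$w\mapsto\sqrt U\,w$ and $w\mapsto rw$ are compact from $H^1$ to $L^2$ and to $L^{6/5}$,
respectively. Hence the positive form
\[
\|w\|^2-Q(w)=\int U|w|^2+2D(r\re w)
\]
is represented on $X$ by a compact self-adjoint operator. Call $1-\kappa$ its largest
eigenvalue and $Y$ the corresponding eigenspace. Then $Q(w)\ge\kappa\|w\|^2$ on $X$, with
equality exactly on $Y$, and it remains to find one $w\in Y$ with $Q(w)>0$.

Complex conjugation and the group $O(3)$ preserve $X$, $Q$ and the norm, hence also $Y$.
So $Y$ contains a nonzero function which is either purely imaginary or real. If it is real
and not radial, some reflection does not fix it, because reflections generate $O(3)$.
Subtracting its mirror image then gives a nonzero odd element of $Y$. Thus some
$w\in Y\setminus\{0\}$ is purely imaginary, or real and odd, or real and radial. As $w\in X$,
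Lemma~\ref{lem:three} gives $Q(w)>0$ in each case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab} concluded]
The nonnegative function $z\mapsto\max_\theta(\phi,e^{i\theta}r(\cdot-z))_{H^1}$ is continuous
and vanishes at infinity. It therefore has a maximum, which means that $d(\phi)$ is attained.
After a translation and a change of phase we may write $\phi=r+w$ with
$\|w\|=d(\phi)\le\|r\|$. Differentiating the squared distance in $\theta$ and $z$, and
expanding $\|r+w\|_2^2=m$, we get
\[
(w,ir)_{H^1}=(w,\partial_{x_j}r)_{H^1}=0,\qquad (w,r)=-\tfrac12\|w\|_2^2 .
\]
Hence $w+\frac{1}{2m}\|w\|_2^2\,r\in X$, and Proposition~\ref{prop:coer} gives
$Q(w)\ge\kappa\|w\|^2-C\|w\|^3$. Finally, we expand $D(|\phi|^2)$ around $r^2$ and use
$\|\phi\|_2=\|r\|_2$ and $L_-r=0$:
\begin{align*}
\E(\phi)-\E(r)&=Q_-(\phi)-Q_-(r)-\tfrac12D(|\phi|^2-r^2)
=Q_-(w)-\tfrac12D\big(2r\re w+|w|^2\big)\\
&=Q(w)-2D(r\re w,|w|^2)-\tfrac12D(|w|^2).
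\end{align*}
The last two terms are bounded in absolute value by $C\|w\|^3$, by the
Hardy-Littlewood-Sobolev inequality and the embedding $H^1\subset L^{12/5}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:dyn}}
\label{sec:dyn}

\subsection{Preliminary results}
We now need two more classical facts about $r$. It decays exponentially \cite{MVS}, so that
$|x|r\in L^2$, and
\begin{equation}
\label{eq:min}
\E(f)\ge\E(r)\qquad\text{for all }f\in H^1(\R^3)\text{ with }\|f\|_2^2=m .
\end{equation}
Indeed, by \cite{Lieb} the minimum is attained at a positive radial function, which solves
\eqref{eq:r} with some coefficient $\mu>0$ in front of the linear term of order zero. By
uniqueness this function is $\mu r(\sqrt\mu\,x)$, whose mass is $\sqrt\mu\,m$, and so $\mu=1$.

We also use the standard Cauchy theory (see \cite[Sections 6.5 and 9.2]{Caz}, and
\cite[Appendix A]{FGJS} for the momentum). Problem \eqref{eq:SN}, \eqref{eq:datum} has a unique
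global solution such that $u^\eps$ is continuous in $H^1$ and $|x|u^\eps$ is continuous in
$L^2$. Set $\rho=\eps^{-3}|u^\eps|^2$ and $J=\eps^{-2}\im(\bar u^\eps\nabla u^\eps)$. The energy
\[
E_\eps=\frac{1}{2\eps}\|\nabla u^\eps\|_2^2+\int V\rho-\frac{\eps}{2}D(\rho)
\]
is conserved and, for every polynomial $\chi$ of degree at most two,
\begin{equation}
\label{eq:ehr}
\frac{d}{dt}\int\chi\rho=\int\nabla\chi\cdot J,\qquad \frac{d}{dt}\int J=-\int\rho\,\nabla V .
\end{equation}
These two identities come from testing \eqref{eq:SN} with truncations of $\chi\bar u^\eps$ and
with difference quotients of $\bar u^\eps$. The nonlocal term exerts no net force, since
$\nabla|x|^{-1}$ is odd.

From now on $0\le t\le T$, and constants may depend on $T$ but not on $\eps$. The function
\[
\Psi(t,y)=e^{-\frac i\eps(x(t)+\eps y)\cdot v(t)}\,u^\eps(t,x(t)+\eps y)
\]
satisfies $\Psi(0)=r$ and $\|\Psi(t)\|_2^2=m$. With $j=\im(\bar\Psi\nabla\Psi)$, we define
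\[
q=\eps\int y|\Psi|^2,\qquad p=\int j,\qquad \sigma=\eps^2\int|y|^2|\Psi|^2,\qquad
\delta=\E(\Psi)-\E(r).
\]

\begin{lemma}
\label{lem:gron}
$|q|+|p|+\sigma\le C\eps^2$ and $\delta\le C\eps^2$ on $[0,T]$.
\end{lemma}

\begin{proof}
Let $\eta=|q|+|p|+\sigma$. Since $q(0)=p(0)=0$, we have $\eta(0)\le C\eps^2$. Under the
substitution $x=x(t)+\eps y$ one has $\rho\,dx=|\Psi|^2dy$ and $J\,dx=(j+v|\Psi|^2)\,dy$. Thus
\eqref{eq:ehr} and \eqref{eq:newton} give
\[
\dot q=p,\qquad
\dot p=-\int\big(\nabla V(x(t)+\eps y)-\nabla V(x(t))\big)|\Psi|^2,\qquad
\dot\sigma=2\eps\int y\cdot j .
\]
We have $|\nabla V(x(t)+h)-\nabla V(x(t))-D^2V(x(t))h|\le C|h|^2$, for $|h|\le1$ because
$V\in C^3$ and for $|h|\ge1$ because $D^2V$ is bounded. Hence $|\dot q|+|\dot p|\le C\eta$.

Next, $|\nabla\Psi|^2=|\nabla|\Psi||^2+|j|^2/|\Psi|^2$ almost everywhere, the quotient being
read as zero where $\Psi=0$. By \eqref{eq:min},
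\[
\dot\sigma\le\sigma+\int\frac{|j|^2}{|\Psi|^2}=\sigma+2\big(\E(\Psi)-\E(|\Psi|)\big)
\le\sigma+2\delta .
\]
Finally, the quantity
\[
E_\eps-m\Big(\frac{|v|^2}{2}+V(x(t))\Big)-\E(r)
=\delta+v\cdot p+\int\big(V(x(t)+\eps y)-V(x(t))\big)|\Psi|^2
\]
does not depend on time, and the last integral equals $\nabla V(x(t))\cdot q+\mathcal O(\sigma)$.
As $\delta(0)=0$, it follows that $\delta\le C(\eta+\eps^2)$. Altogether
$\eta(t)\le C\eps^2+C\int_0^t\eta$, and Gronwall's lemma gives both bounds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dyn} concluded}
Let $d_0=\min\{\|r\|,\kappa/(2C_0)\}$. Whenever $d(\Psi(t))\le d_0$, Theorem~\ref{thm:stab} and
Lemma~\ref{lem:gron} give $\frac\kappa2\,d(\Psi(t))^2\le\delta(t)\le C\eps^2$. For small $\eps$
the continuous function $d(\Psi(t))$, which starts from zero, therefore never reaches $d_0$.
So for each $t\in[0,T]$ there are $\theta\in\R$ and $z\in\R^3$ with
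\[
\|\Psi(t)-e^{i\theta}r_z\|\le C\eps,\qquad r_z=r(\cdot-z).
\]
To estimate $z$ we compare the centres of mass. By Lemma~\ref{lem:gron},
$\|y\Psi\|_2\le C$ and $|q|/\eps\le C\eps$, while
\[
\Big|mz-\frac q\eps\Big|=\Big|\int y\,\big(r_z^2-|\Psi|^2\big)\Big|
\le\big\|r_z-|\Psi|\big\|_2\,\big(\|y\,r_z\|_2+\|y\Psi\|_2\big)\le C\eps(1+|z|).
\]
Hence $|z|\le C\eps$ for small $\eps$. Since $r\in H^2$, we have $\|r_z-r\|\le C|z|$, and so
$f=\Psi(t)-e^{i\theta}r$ satisfies $\|f\|\le C\eps$. With $\theta^\eps(t)=\theta$, the square of
the norm in Theorem~\ref{thm:dyn} equals $\|\nabla f+iv(t)f\|_2^2+\|f\|_2^2$, which is at most
$C\eps^2$. \qed

\end{document}
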